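\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ex}{\mathbb E}
\newcommand{\F}{_{\mathrm F}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Integer-Forcing Achieves the Capacity Region\\ of the MIMO Uplink and Downlink}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Gaussian MIMO multiple-access channel together with its dual broadcast channel. Integer-forcing serves both with linear beamforming, linear equalization, and single-user lattice codes, and is known to come within $\frac L2\log L$ bits of the sum capacity for $L$ users. This paper removes the gap: for every channel matrix and power level, the integer-forcing architectures of He, Nazer, and Shamai achieve the entire capacity region of both channels. These architectures contain a successive step that is carried out over a finite field, and the paper also determines the cost of omitting it. With all encoders and decoders working in parallel, integer-forcing comes within $\frac12\log\frac{L+3}{4}$ bits per single-antenna user of every point of the capacity region. Conversely, there are channels on which every parallel scheme with one stream per user loses $(1-o(1))\frac L2\log L$ bits of sum rate. Finally, a gap of $O(\log L)$ bits per user is attained throughout the region with neither time sharing nor rate splitting.
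\end{abstract}

\section{Introduction}

The Gaussian multiple-input multiple-output (MIMO) multiple-access channel, or uplink, can be operated at capacity by successive interference cancellation (SIC)~\cite{vg,ru}. The dual broadcast channel, or downlink, has the same capacity region under a total power constraint, and dirty-paper coding (DPC) attains it~\cite{costa,vt,vjg,wss}. Both methods remove interference with its exact real-valued gain, one codeword at a time. Conventional linear transceivers avoid this operation, but their distance from capacity is unbounded.

Integer-forcing uses the beamformers and equalizers to bring the channel close to an integer matrix. The remaining interference is an integer combination of lattice codewords, which can be undone over a finite field. The idea was introduced for the uplink in~\cite{zneg} and for the downlink in~\cite{hc}. He, Nazer, and Shamai~\cite{hns} extended the downlink architecture to unequal powers and proved a sum-rate duality between the two links. They deduced that downlink integer-forcing is within $\frac L2\log L$ bits of the sum capacity, as was known for the uplink~\cite{oen,ncnc}, and gave an iterative algorithm that finds locally optimal parameters.

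This leaves the question of how much rate integer-forcing really gives up. We show that it gives up none. The architectures of~\cite{hns}, used without modification, approach every point of the capacity region. The parameters are explicit and require no search for short lattice vectors. The reason is that the scale of a stream's lattice can be chosen independently of its transmit power. When the scales are far apart, integer coefficients are fine enough to reproduce the real coefficients of SIC and DPC.

That construction relies on the one successive step in~\cite{hns}, namely cancellation or precancellation over the finite field. We therefore also study \emph{parallel} integer-forcing, which omits this step and has the block structure of a zero-forcing transceiver. With one stream for each of $L$ single-antenna users, we show that its worst-case loss is $(1+o(1))\frac L2\log L$ bits of sum rate. The upper bound holds user by user, throughout the capacity region. Thus $\frac L2\log L$ is, to first order, the worst-case price of parallel processing.

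\subsection{Related Work}

The constant-gap results of~\cite{oen,ncnc,hns} concern the sum rate and use the successive finite-field step. Exact optimality is known in some cases when integer-forcing is combined with real-valued SIC or DPC~\cite{sif,ncnc,dpif}. Zhu and Gastpar~\cite{zg} scaled the users' lattices separately and, with real-valued successive decoding, reached the capacity region of the two-user scalar uplink above a threshold on the signal-to-noise ratio. Separate scaling, which is also part of~\cite{ncnc}, is the freedom we exploit. We are not aware of an earlier proof that integer coefficients alone suffice for capacity. On the downlink, our construction can be read as lattice DPC~\cite{esz} with integer interference gains.

For the parallel downlink, Silva \emph{et al.}~\cite{silva} treated two users at high signal-to-noise ratio and obtained a smaller gap than ours in that case. Design algorithms for more users appear in~\cite{vs,qin}.

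Our analysis of parallel schemes uses size reduction~\cite{lll}, randomized rounding in the style of~\cite{klein}, and the counting of lattice points with Gaussian weights~\cite{mo}. Transference was applied to integer-forcing in~\cite{oe}. Averaging arguments over channel gains or precoders appear in~\cite{nma,de}.

\subsection{Paper Organization}

Section~\ref{s:problem} gives the channel models and Section~\ref{s:overview} states the results. Section~\ref{s:capacity} proves that integer-forcing achieves capacity. Section~\ref{s:parallel} constructs parallel schemes and Section~\ref{s:converse} proves the matching converse. Section~\ref{s:conclusion} concludes. Two lemmas are proved in the appendices.

\subsection{Notation}

Vectors and matrices are boldface. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|\F$ for the Frobenius norm, and $s_1\ge s_2\ge\cdots$ for singular values. The principal submatrix of $\m M$ indexed by $\mathcal S$ is $\m M_{\mathcal S}$, and $R(\mathcal S)=\sum_{\ell\in\mathcal S}R_\ell$. A triangular matrix with unit diagonal is called unitriangular. The symbol $\log$ has base $2$, and $\log^+x=\max(0,\log x)$. All channels are real.

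\section{Problem Statement}\label{s:problem}

A basestation with $N$ antennas serves $L$ users. User $\ell$ has $M_\ell$ antennas and channel matrix $\m H_\ell\in\RR^{N\times M_\ell}$. All terminals know the channel, and all noise entries are independent $\mathcal N(0,1)$.

\noindent\textbf{Uplink Channel.} The users encode independent messages into $\m X_\ell\in\RR^{M_\ell\times n}$, subject to $\sum_\ell\ex\|\m X_\ell\|\F^2\le nP$. The basestation must decode all messages from
\[
\m Y=\sum_{\ell=1}^L\m H_\ell\m X_\ell+\m Z .
\]

\noindent\textbf{Downlink Channel.} The basestation encodes $L$ independent messages into $\m X\in\RR^{N\times n}$, subject to $\ex\|\m X\|\F^2\le nP$. User $\ell$ must decode its own message from
\[
\m Y_\ell=\m H_\ell\T\m X+\m Z_\ell .
\]

Rates are achievable if the error probability can be made to vanish as $n\to\infty$. When all users have one antenna, we write $\m h_\ell$ for $\m H_\ell$ and set $\m H=[\m h_1\cdots\m h_L]$.

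\section{Overview of Main Results}\label{s:overview}

\subsection{Capacity Regions}

Both links have the same capacity region $\mathcal C$~\cite{vjg,wss}. It consists of the nonnegative tuples that satisfy
\begin{equation}\label{e:region}
R(\mathcal S)\le\frac12\log\det\Big(\m I+\sum_{\ell\in\mathcal S}\m H_\ell\m K_\ell\m H_\ell\T\Big)\quad\text{for all }\mathcal S\subseteq\{1,\dots,L\},
\end{equation}
for some $\m K_\ell\succeq0$ with $\sum_\ell\tr\m K_\ell\le P$. We denote the sum capacity by $C_{\rm sum}(P)$.

\subsection{Conventional Successive Architectures}

The messages are divided into $J$ scalar streams. Stream $j$ belongs to user $\ell(j)$ and has a codeword of power $P_j$. A user's rate is the sum of the rates of its streams. Each stream has a basestation vector $\m b_j\in\RR^N$ and a user vector $\m c_j\in\RR^{M_{\ell(j)}}$.

\noindent\textbf{Uplink Channel.} The $\m c_j$ are beamformers and the $\m b_i$ are equalizers. The total power is $\sum_jP_j\|\m c_j\|^2$. Equalizer $i$ sees stream $j$ with gain $g_{ij}=\m b_i\T\m H_{\ell(j)}\m c_j$, in noise of variance $\nu_i=\|\m b_i\|^2$.

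\noindent\textbf{Downlink Channel.} The roles are exchanged. The total power is $\sum_jP_j\|\m b_j\|^2$, the gains are $g_{ij}=\m c_i\T\m H_{\ell(i)}\T\m b_j$, and $\nu_i=\|\m c_i\|^2$.

On either link, a \emph{layered scheme} is a choice of these vectors with all $P_j=1$. It assigns to stream $i$ the rate $\frac12\log^+(1/e_i)$, where
\begin{equation}\label{e:mse}
e_i=\nu_i+(g_{ii}-1)^2+\sum_{j>i}g_{ij}^2 .
\end{equation}
The streams $j<i$ are absent because SIC or DPC removes them. With the equalizer optimally scaled, $1/e_i=1+\mathsf{SINR}_i$, where $\mathsf{SINR}_i=g_{ii}^2/(\nu_i+\sum_{j>i}g_{ij}^2)$. The following lemma collects known facts, which are derived in Appendix~\ref{a:layered}.

\begin{lemma}\label{l:layered}
On either link, each point of $\mathcal C$ is met or exceeded by
\begin{itemize}
\item[(a)] a single layered scheme of total power at most $P$, and also by
\item[(b)] time sharing among such schemes in which user $\ell$ has at most $\min(M_\ell,N)$ streams.
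\end{itemize}
\end{lemma}

\subsection{Integer-Forcing Architectures}

An \emph{integer-forcing scheme} consists of powers $P_j$, beamformers, equalizers, and a nonsingular matrix $\m A\in\ZZ^{J\times J}$. Decoder $i$ recovers the combination of lattice codewords given by row $i$ of $\m A$. Its effective noise variance is
\begin{equation}\label{e:noise}
\sigma_i^2=\nu_i+\sum_{j=1}^J(g_{ij}-a_{ij})^2P_j .
\end{equation}
We use the coding theorems of~\cite{hns}, treating each stream as a virtual user.

\begin{proposition}[{\cite[Theorems 5 and 6]{hns}}]\label{p:if}
Suppose that all leading principal minors of $\m A$ are nonzero and that $\sigma_i^2<P_i$ for all $i$. The stream rates $\frac12\log(P_i/\sigma_i^2)$ are achievable
\begin{itemize}
\item[(a)] on the uplink, if $\sigma_1^2\le\cdots\le\sigma_J^2$;
\item[(b)] on the downlink, if $P_1\ge\cdots\ge P_J$.
\end{itemize}
\end{proposition}

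\noindent\textbf{Capacity.} Our first result is that these rates fill the capacity region.

\begin{theorem}\label{t:capacity}
Fix any channel matrices, any $P$, any $(R_1,\dots,R_L)\in\mathcal C$, and any $\epsilon>0$. On each link there is a single integer-forcing scheme of total power at most $P$ that achieves, via Proposition~\ref{p:if}, a rate of at least $R_\ell-\epsilon$ for every user $\ell$.
\end{theorem}

In particular, the non-convex sum-rate problems of~\cite[Section VIII]{hns} can be solved globally.

\begin{corollary}\label{c:sum}
For single-antenna users with one stream each, the supremum of the integer-forcing sum rate on either link is $C_{\rm sum}(P)$.
\end{corollary}

\noindent\textbf{Parallel Processing.} The schemes behind Proposition~\ref{p:if} are successive. Without cancellation at the uplink receiver, a codeword must withstand the noise of every combination in which it appears. Without precancellation at the downlink transmitter, the shaping of the weakest codeword in a combination overwrites the signal levels above its power. This leads to the following class.

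\begin{definition}
A \emph{parallel scheme} is an integer-forcing scheme that assigns to stream $i$ the rate
\begin{equation}\label{e:parallel}
\frac12\log^+\frac{P_i}{\max\{\sigma_m^2:a_{mi}\ne0\}}\quad\text{(uplink)},\qquad
\frac12\log^+\frac{\min\{P_m:a_{im}\ne0\}}{\sigma_i^2}\quad\text{(downlink)}.
\end{equation}
\end{definition}

Our converse covers this whole class, while our constructions use only its simplest members. On the uplink, all streams share one fine lattice, and the rates $\frac12\log^+(P_i/\max_m\sigma_m^2)$ are achievable by~\cite[Theorem 1]{ncnc}. On the downlink, all $P_j$ are equal, as in~\cite{hc}. Proposition~\ref{p:if}(b) then applies after a permutation of the columns of $\m A$, and its encoder makes a single pass. On either link, streams of rate zero can be deleted and $\m A$ restricted to a nonsingular square submatrix. This increases neither the power nor any noise variance.

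\begin{theorem}\label{t:parallel}
Let $J_\ell=\min(M_\ell,N)$ and $J=\sum_\ell J_\ell$. For any $(R_1,\dots,R_L)\in\mathcal C$, on each link, time sharing among parallel schemes with at most $J_\ell$ streams for user $\ell$ gives each user a rate of at least
\[
R_\ell-\frac{J_\ell}{2}\log\frac{J+3}{4}.
\]
\end{theorem}

For single-antenna users the gap is $\frac12\log\frac{L+3}4$ bits per user. This is optimal to first order.

\begin{theorem}\label{t:converse}
For every $\eta\in(0,1)$ and all sufficiently large $L$, there is a channel $\m H\in\RR^{L\times L}$ with $L$ single-antenna users and the following property. On each link, parallel schemes with at most one stream per user, even with time sharing, have sum rate at most
\[
C_{\rm sum}(P)-(1-\eta)\frac L2\log L+o(1)\qquad\text{as }P\to\infty .
\]
\end{theorem}

Time sharing can be avoided at the cost of a constant factor in the gap.

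\begin{theorem}\label{t:single}
For single-antenna users and any $(R_1,\dots,R_L)\in\mathcal C$, a single parallel scheme with at most one stream per user gives each user at least $R_\ell-2\log L-4$ on the uplink. On the downlink, a single such scheme gives each user at least $R_\ell-\frac52\log L-4$.
\end{theorem}

\begin{remark}
SIC has no such guarantee. Take three users and two basestation antennas, with pairwise independent channel vectors. With one stream per user, the rate of the first decoded user plus the smaller of the other two rates is at most $\frac12\log P+O(1)$, whatever the power allocation. Yet $\mathcal C$ contains the equal rates $\frac13\log P-O(1)$.
\end{remark}

\section{Achieving Capacity}\label{s:capacity}

\subsection{Intuition via Signal Levels}

In the signal-level picture of~\cite{hns}, stream $i$ carries information between the levels $\log\sigma_i$ and $\log\sqrt{P_i}$. Multiplying $\sqrt{P_i}$ and the equalizer by a constant, and dividing the beamformer by it, moves this interval without changing the transmit power. We stack the intervals on top of one another and leave a small guard space between them. Rounding the gain of a lower stream to an integer then causes an error that lies below the noise level of every higher stream.

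\subsection{Proof of Theorem~\ref{t:capacity}}

The following lemma applies to both links.

\begin{lemma}\label{l:stack}
Fix a layered scheme and $0<\delta\le\frac14$. There is an integer-forcing scheme with no larger total power that achieves, via Proposition~\ref{p:if}, the rate of each stream up to a loss of $\frac12\log(1+\delta)$.
\end{lemma}

\begin{IEEEproof}
Delete the streams with $(1+\delta)e_i\ge1$. Their rates are at most $\frac12\log(1+\delta)$, and deleting them increases no other $e_i$. For the remaining streams, define positive scales by
\begin{equation}\label{e:scales}
d_1=1,\qquad d_i^2=\frac1{4\delta e_i}\sum_{j<i}d_j^2 .
\end{equation}
Set $P_j=d_j^2$, divide beamformer $j$ by $d_j$, and multiply equalizer $i$ by $d_i$. The total power is unchanged. The gains become $d_ig_{ij}/d_j$ and the noise variances become $d_i^2\nu_i$.

Let $\m A$ be lower unitriangular, with $a_{ij}$ an integer nearest to $d_ig_{ij}/d_j$ for $j<i$. By~\eqref{e:mse} and~\eqref{e:noise},
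\[
\sigma_i^2=e_id_i^2+\sum_{j<i}\Big(\frac{d_ig_{ij}}{d_j}-a_{ij}\Big)^2d_j^2 .
\]
The sum is at most $\frac14\sum_{j<i}d_j^2\le\delta e_id_i^2$. Hence
\begin{equation}\label{e:sandwich}
e_iP_i\le\sigma_i^2\le(1+\delta)e_iP_i<P_i .
\end{equation}
Since $4\delta\le1$, the definition~\eqref{e:scales} also gives $e_iP_i\ge P_{i-1}$. Therefore
\[
\sigma_1^2<P_1\le\sigma_2^2<P_2\le\cdots\le\sigma_J^2<P_J .
\]

On the uplink, the noise variances increase and all leading principal minors of $\m A$ equal one, so Proposition~\ref{p:if}(a) applies. On the downlink, list the streams in reverse order. The powers then decrease and $\m A$ is upper unitriangular, so Proposition~\ref{p:if}(b) applies. In both cases, \eqref{e:sandwich} gives stream $i$ a rate of at least $\frac12\log(1/e_i)-\frac12\log(1+\delta)$.
\end{IEEEproof}

To prove Theorem~\ref{t:capacity}, apply Lemma~\ref{l:stack} to the scheme of Lemma~\ref{l:layered}(a), with $\delta$ so small that $\frac J2\log(1+\delta)\le\epsilon$. For Corollary~\ref{c:sum}, use Lemma~\ref{l:layered}(b) at a point of maximal sum rate. One of the time-shared schemes must itself attain $C_{\rm sum}(P)$, and Lemma~\ref{l:stack} applies to it.\hfill$\blacksquare$

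\begin{example}
Take two single-antenna users with $\|\m h_1\|=\|\m h_2\|=1$ and $\m h_1\T\m h_2=\frac12$, and let $P=4$. Equal transmit powers are optimal and $C_{\rm sum}=\frac32$. On the uplink, choose
\[
(P_1,P_2)=(1,9),\qquad(c_1,c_2)=\Big(\sqrt2,\frac{\sqrt2}3\Big),\qquad\m A=\begin{bmatrix}1&0\\1&1\end{bmatrix}.
\]
The optimal equalizers give $\sigma_1^2=\frac38$ and $\sigma_2^2=3$, by~\eqref{e:quadratic} below. The sum rate is $\frac12\log\frac83+\frac12\log3=\frac32$.
\end{example}

\begin{remark}
The construction reproduces SIC and DPC, and it keeps their $J$ successive stages. Its lattices also span more levels than a single stream would need. From~\eqref{e:scales}, $\log(\sqrt{P_J}/\sigma_1)$ is at most the sum rate of the layered scheme plus $\frac J2\log\frac1{2\delta}$. The integer coefficients can therefore be large, although their bit lengths grow only linearly in $J$ and in the sum rate.
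\end{remark}

\section{Parallel Integer-Forcing}\label{s:parallel}

We first record a standard expression for the uplink noise. Fix beamformers $\m c_j$ and define
\[
\m F=[\m H_{\ell(1)}\m c_1\ \cdots\ \m H_{\ell(J)}\m c_J],\qquad\m M=\m I+\m F\T\m F .
\]
Given positive scales $\m D=\diag(d_1,\dots,d_J)$, use the powers $d_j^2$ and the beamformers $\m c_j/d_j$. For an integer row $\m a\T$, take the equalizer $\m b=\m F\m M^{-1}\m D\m a$. Then $\m F\T\m b-\m D\m a=-\m M^{-1}\m D\m a$, so
\begin{equation}\label{e:quadratic}
\sigma^2=\|\m b\|^2+\|\m F\T\m b-\m D\m a\|^2=\m a\T\m D\m M^{-1}\m D\m a .
\end{equation}

\subsection{Proof of Theorem~\ref{t:parallel}}

By Lemma~\ref{l:layered}(b), it suffices to take a layered scheme with $J$ streams and lose at most $\frac12\log\kappa$ per stream, where $\kappa=(J+3)/4$. Using fewer streams only lowers this loss.

\noindent\textbf{Uplink Channel.} Let $\boldsymbol\xi$ and $\m z$ be independent standard Gaussian vectors and $\m y=\m F\boldsymbol\xi+\m z$. The covariance of $\boldsymbol\xi$ given $\m y$ is $\m M^{-1}$. We may assume that the equalizers are optimal, so that $e_i$ is the variance of $\xi_i$ given $\m y,\xi_1,\dots,\xi_{i-1}$. Thus the lower Cholesky factor of $\m M^{-1}$ has diagonal entries $\sqrt{e_i}$.

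Choose $d_i=e_i^{-1/2}$. Then $\m D\m M^{-1}\m D=\boldsymbol\Gamma\boldsymbol\Gamma\T$ with $\boldsymbol\Gamma$ lower unitriangular. From each row of $\boldsymbol\Gamma$, subtract integer multiples of the earlier rows, working from right to left. This produces a unitriangular integer matrix $\m A$ such that the off-diagonal entries of $\m A\boldsymbol\Gamma$ lie in $[-\frac12,\frac12]$. By~\eqref{e:quadratic}, every $\sigma_m^2$ is at most $1+(J-1)/4=\kappa$. Stream $i$ therefore has rate at least $\frac12\log(1/e_i)-\frac12\log\kappa$.

\noindent\textbf{Downlink Channel.} Let $\m B=[\m b_1\cdots\m b_J]$ and $\m G=(g_{ij})$. Now let $\boldsymbol\Gamma$ be the lower unitriangular matrix that agrees with $\m G$ below the diagonal. Writing $\m r_i\T$ for row $i$ of $\m G-\boldsymbol\Gamma$, we have $e_i=\nu_i+\|\m r_i\|^2$.

We construct random lower unitriangular matrices $\m W$ and $\m A=\boldsymbol\Gamma\m W$, with $\m A$ integer. In column $j$, set $w_{jj}=1$. For $i=j+1,\dots,J$ in turn, round $x=\sum_{j\le k<i}g_{ik}w_{kj}$ up or down at random, without bias. Call the result $a_{ij}$ and set $w_{ij}=a_{ij}-x$. Given the earlier entries of its column, $w_{ij}$ has mean zero and variance at most $\frac14$. Consequently $\ex[\m W\m W\T]$ is diagonal and
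\begin{equation}\label{e:rounding}
\ex[\m W\m W\T]\preceq\kappa\m I .
\end{equation}

For each realization, use unit powers, the beamforming matrix $\m B\m W/\sqrt\kappa$, and the equalizers $\sqrt\kappa\,\m c_i$. The gain matrix is $\m G\m W$, which differs from $\m A$ by $(\m G-\boldsymbol\Gamma)\m W$. By~\eqref{e:rounding},
\[
\ex\sigma_i^2=\kappa\nu_i+\ex\|\m W\T\m r_i\|^2\le\kappa e_i,\qquad
\ex\big\|\m B\m W/\sqrt\kappa\big\|\F^2\le\|\m B\|\F^2\le P .
\]
There are finitely many realizations. Share time among them in proportion to their probabilities. The power constraint holds, and by Jensen's inequality stream $i$ has average rate at least $-\frac12\log(\kappa e_i)$.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{t:single}}

Choose transmit powers $q_\ell$, with $\sum_\ell q_\ell\le P$, for which the given rates satisfy~\eqref{e:region}. Let $\m F=\m H\diag(\sqrt{q_\ell})$. The constraints become
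\begin{equation}\label{e:minors}
2^{R(\mathcal S)}\le\sqrt{\det\m M_{\mathcal S}}\qquad\text{for all }\mathcal S .
\end{equation}
These are the inequalities needed to keep a randomly scaled lattice free of short dual vectors.

\begin{lemma}\label{l:scaling}
Under~\eqref{e:minors}, there are scales $d_\ell\ge2^{R_\ell}/(16L)$ and linearly independent $\m a_1,\dots,\m a_L\in\ZZ^L$ such that $\m a_m\T\m D\m M^{-1}\m D\m a_m\le L^2$ for all $m$.
\end{lemma}

\begin{IEEEproof}
Draw $u_1,\dots,u_L$ independently with density $1/(u\ln2)$ on $[1,2]$, and put $d_\ell=2^{R_\ell}/(8Lu_\ell)$. The expected density at $x$ of the point set $\{au_\ell:a\in\ZZ\setminus\{0\}\}$ is
\[
\frac{\#\{a\in\ZZ:|x|/2\le a\le|x|\}}{|x|\ln2}\le\frac32 .
\]
Hence the points $a/d_\ell$ with $a\ne0$ have expected density at most $3\cdot2^{R_\ell}/(16L)$.

Consider the vectors $\m x\in\m D^{-1}\ZZ^L$ with support $\mathcal S$ and $\m x\T\m M\m x\le1$. They lie in an ellipsoid of volume at most $2^{|\mathcal S|}/\sqrt{\det\m M_{\mathcal S}}$. By independence and~\eqref{e:minors}, their expected number is at most $(3/(8L))^{|\mathcal S|}$. Summing over nonempty $\mathcal S$ gives
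\[
\Big(1+\frac3{8L}\Big)^L-1<\frac12 .
\]
So, with probability above $\frac12$, all nonzero vectors of the lattice $\m M^{1/2}\m D^{-1}\ZZ^L$ have length above one.

This lattice is the dual of $\m M^{-1/2}\m D\ZZ^L$. Banaszczyk's theorem~\cite{ban} states that the successive minima of an $L$-dimensional lattice and its dual satisfy $\lambda_L(\Lambda)\lambda_1(\Lambda^*)\le L$. The lemma follows.
\end{IEEEproof}

\noindent\textbf{Uplink Channel.} Let $\m A$ have rows $\m a_m\T$. By~\eqref{e:quadratic}, every $\sigma_m$ is at most $L$. User $\ell$ therefore gets at least $\log(d_\ell/L)\ge R_\ell-2\log L-4$.

\noindent\textbf{Downlink Channel.} We transpose the uplink scheme, as in~\cite{hns}, but keep all codeword powers equal to one. We may assume $\m F\ne\m 0$. Put
\[
\tau=\tr(\m A\m D\m M^{-1}\m D\m A\T)\le L^3,\qquad\tau'=\|\m M^{-1}\m D\m A\T\|\F^2<\tau,\qquad t^2=\frac{\tau-\tau'}P .
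\]
Use the integer matrix $\m A\T$, the equalizers $c_\ell=t\sqrt{q_\ell}/d_\ell$, and the beamforming matrix $\m B=t^{-1}\m F\m M^{-1}\m D\m A\T$. Since $\m F\T\m F=\m M-\m I$, the total power is $\|\m B\|\F^2=(\tau-\tau')/t^2=P$, and
\[
\diag(c_\ell)\m H\T\m B-\m A\T=-\m D^{-1}\m M^{-1}\m D\m A\T .
\]
It follows that $\sum_\ell d_\ell^2\sigma_\ell^2=t^2\sum_\ell q_\ell+\tau'\le\tau$. In particular $\sigma_\ell\le L^{3/2}/d_\ell$, and user $\ell$ gets at least $R_\ell-\frac52\log L-4$.\hfill$\blacksquare$

\section{The Cost of Parallel Processing}\label{s:converse}

The converse rests on a matrix whose lattice stays far from orthogonal under every diagonal scaling. It is constructed in Appendix~\ref{a:hard}.

\begin{lemma}\label{l:hard}
For every $\eta\in(0,1)$ and all large $L$, there is an invertible $\m U\in\RR^{L\times L}$ with the following property. Let $\m A\in\ZZ^{L\times L}$ be nonsingular and let $\alpha_m,\beta_\ell>0$. Define
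\[
\m V=(\alpha_ma_{m\ell}\beta_\ell)_{m,\ell},\qquad E_\ell=\beta_\ell\min\{\alpha_m:a_{m\ell}\ne0\}.
\]
Then
\begin{equation}\label{e:hard}
\|\m V\m U\|\F^2\ge L^{2-\eta}\Big(|\det\m U|\prod_\ell E_\ell\Big)^{2/L}.
\end{equation}
\end{lemma}

\noindent\textit{Proof of Theorem~\ref{t:converse}:} Take $\m H=\m U^{-1}$. Equal powers give $C_{\rm sum}(P)\ge\frac L2\log\frac PL+\log|\det\m H|$. We show that the rates of any parallel scheme satisfy
\begin{equation}\label{e:goal}
\sum_\ell R_\ell\le\frac L2\log\frac PL+\log|\det\m H|-(1-\eta)\frac L2\log L+o(1).
\end{equation}
It suffices to consider sequences of schemes with $P\to\infty$ and sum rate at least $\frac L2\log P-O(1)$. Implied constants may depend on $\m H$. By changing signs in $\m A$, we may assume that every scalar $c_\ell$ is nonnegative.

\noindent\textbf{Uplink Channel.} Let $q_\ell=c_\ell^2P_\ell$. By~\eqref{e:noise},
\begin{equation}\label{e:upbounds}
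\|\m b_m\|\le\sigma_m,\qquad|c_\ell\m b_m\T\m h_\ell-a_{m\ell}|\sqrt{P_\ell}\le\sigma_m .
\end{equation}
When $a_{m\ell}\ne0$, these give $\sqrt{P_\ell}\le\sigma_m(1+\|\m h_\ell\|\sqrt{q_\ell})$. Thus $R_\ell\le\log(1+\|\m h_\ell\|\sqrt{q_\ell})$. Our assumption on the sum rate now forces all $L$ rates to be positive and every $q_\ell$ to tend to infinity.

Apply Lemma~\ref{l:hard} with $\alpha_m=1/\sigma_m$ and $\beta_\ell=1/c_\ell$. By~\eqref{e:upbounds}, row $m$ of $\m V$ is $\m b_m\T\m H/\sigma_m+o(1)$, so $\|\m V\m U\|\F^2\le L+o(1)$. By~\eqref{e:parallel}, $R_\ell=\log E_\ell+\frac12\log q_\ell$. Combining~\eqref{e:hard} with $\prod_\ell q_\ell\le(P/L)^L$ proves~\eqref{e:goal}.

\noindent\textbf{Downlink Channel.} Let $\m B$ have columns $\sqrt{P_m}\,\m b_m$, so that $\|\m B\|\F^2\le P$. Put $t_\ell=\min\{\sqrt{P_m}:a_{\ell m}\ne0\}$. By~\eqref{e:noise},
\[
c_\ell\le\sigma_\ell,\qquad t_\ell\le\sigma_\ell+c_\ell\|\m h_\ell\|\sqrt P .
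\]
Hence each rate $R_\ell=\log^+(t_\ell/\sigma_\ell)$ is at most $\frac12\log P+O(1)$. By our assumption, all $L$ rates equal $\frac12\log P+O(1)$. The second inequality then gives $\sigma_\ell/c_\ell=O(1)$.

Apply Lemma~\ref{l:hard} to $\m A\T$ with $\alpha_m=\sqrt{P_m}$ and $\beta_\ell=1/c_\ell$. Column $\ell$ of $\m V-\m B\T\m H$ has norm at most $\sigma_\ell/c_\ell$, so $\|\m V\m U\|\F\le\sqrt P+O(1)$. Also $R_\ell\le\log(t_\ell/c_\ell)=\log E_\ell$. Now~\eqref{e:hard} proves~\eqref{e:goal}.

Finally, write the right side of~\eqref{e:goal} as $\frac L2\log P+c+o(1)$. The sum rate is bounded when the power is bounded. So, for each $\epsilon>0$, there is $p_0$ such that every scheme of power $p\ge0$ has sum rate at most $\frac L2\log(p+p_0)+c+\epsilon$. This function is concave in $p$, which extends the bound to time sharing.\hfill$\blacksquare$

\section{Conclusion}\label{s:conclusion}

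Integer-forcing achieves the capacity region of the MIMO uplink and downlink once the lattice scales of the streams are separated. Without its successive finite-field step, and with one stream per single-antenna user, its worst-case loss is $(\frac12+o(1))\log L$ bits per user.

Several questions remain. Theorem~\ref{t:converse} does not cover parallel schemes that split streams or beamform across time, and we do not know whether these can reduce the order of the gap. The constants in Theorem~\ref{t:single} do not match the converse. It would also be useful to know the smallest gap when the number of successive stages lies between $1$ and $L$.

\appendices

\section{Proof of Lemma~\ref{l:layered}}\label{a:layered}

We begin with the uplink. Fix covariances as in~\eqref{e:region} and let $f(\mathcal S)$ be the right side. We may take $\m K_\ell$ to have rank at most $\min(M_\ell,N)$, since power in the kernel of $\m H_\ell$ is wasted. The constraints define a polymatroid, so we may increase the rates until the constraint for the full set is tight.

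A Gaussian input of rank $r$ is a sum of $r$ independent scalar streams. By the chain rule, decoding vector inputs successively gives the same user rates as a layered scheme on these streams with optimal equalizers~\cite{vg}. The vertices of the sum-rate face are obtained by decoding whole users in some order. This proves (b).

For (a), we use rate splitting~\cite{ru} and induction on $L$, allowing any nonsingular noise covariance. The case $L=1$ is immediate. Suppose that a nonempty proper set $\mathcal S$ is tight. Decode its complement first, treating $\mathcal S$ as noise, and then decode $\mathcal S$. For $\mathcal T$ disjoint from $\mathcal S$ we have $R(\mathcal T)\le f(\mathcal T\cup\mathcal S)-f(\mathcal S)$. So the rates lie on the sum-rate faces of both smaller channels, and induction applies.

Otherwise, split the first input into independent parts with covariances $\theta\m K_1$ and $(1-\theta)\m K_1$. Decode the former before everything else and subtract its rate from $R_1$. The full constraint of the remaining channel stays tight. At $\theta=1$, the remaining rate of user 1 is $f(\{2,\dots,L\})-R(\{2,\dots,L\})>0$, although it has no remaining power. By continuity, there is a smallest $\theta$ at which a proper constraint becomes tight. The previous case applies there.

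For the downlink, the SINR duality of Viswanath and Tse~\cite{vt} gives the following. If the directions of the beamformers and equalizers are exchanged and the order of the streams is reversed, then there is a power allocation with the same total power and the same SINR for every stream. Absorbing these powers into the beamformers and scaling the equalizers optimally gives the required layered schemes.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{l:hard}}\label{a:hard}

We choose $\m U$ at random. We show that a violation of~\eqref{e:hard} yields several well-separated rows of $\m V$ that $\m U$ maps to short vectors, and then that such rows are unlikely to exist.

Throughout, $L$ is large and $C$ denotes constants that depend only on $\eta$. Fix
\[
r=21/\eta,\qquad w=5r+3,\qquad k=\lceil8(w+7)/\eta\rceil ,
\]
and set $b=4\lfloor\eta L/80\rfloor$, $\varepsilon=L^{-w}$, and $\theta=L^{-w-4}$. Then $L/r\le b\le\eta L/20$.

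Let $\m G=[\m G_1\ \m G_2]$ be an $L\times L$ matrix with independent $\mathcal N(0,1)$ entries, where $\m G_1$ has $b$ columns. Put $\m U=[\varepsilon\m G_1\ \m G_2]$. With probability tending to one,
\begin{equation}\label{e:good}
\|\m G\|\F^2\le2L^2,\qquad\|\m G^{-1}\|\le L .
\end{equation}
The second bound holds because $L\,s_L(\m G)^2$ converges in distribution to a positive random variable~\cite{edelman}. The first gives $\|\m U\|\le2L$ and $|\det\m U|\le\varepsilon^b(2L)^{L/2}$. In Steps 1--3, suppose that~\eqref{e:good} holds and that~\eqref{e:hard} fails for some $\m A,\alpha,\beta$.

\noindent\underline{Step 1: Rounding the scales.} Rescale $\alpha$ so that $\|\m V\m U\|\F^2=L/4$. The failure of~\eqref{e:hard} gives
\begin{equation}\label{e:detE}
\prod_\ell E_\ell\ge\varepsilon^{-b}\big(L^{\eta-2}/8\big)^{L/2}\ge\varepsilon^{-b}L^{-L}.
\end{equation}
Also $\|\m V\|\F\le\|\m V\m U\|\F\|\m U^{-1}\|\le L^{w+3/2}$. Round every $\alpha_m$ and $\beta_\ell$ up to an integer power of $1+\theta$. This preserves~\eqref{e:detE}, and the new matrix satisfies
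\[
\|\m V\m U\|\F\le(1+\theta)\big(\tfrac12\sqrt L+2\theta L^{w+5/2}\big)\le\sqrt L .
\]
Since $\m V=(\m V\m U)\diag(\varepsilon^{-1}\m I_b,\m I_{L-b})\m G^{-1}$, its singular values obey
\begin{equation}\label{e:sv}
s_i\le L^{3/2}/\varepsilon\quad(i\le b),\qquad s_i\le L^{3/2}\quad(i>b).
\end{equation}

For any set $\mathcal S$ of columns, $\m A$ has a nonzero integer minor on those columns. Some term in its expansion is nonzero, so its rows can be matched to its columns through nonzero entries. The corresponding minor of $\m V$ therefore has magnitude at least $\prod_{\ell\in\mathcal S}E_\ell$. Hence
\begin{equation}\label{e:subsets}
\prod_{\ell\in\mathcal S}E_\ell\le s_1\cdots s_{|\mathcal S|}.
\end{equation}

\noindent\underline{Step 2: Selecting $k$ rows.} Taking $\mathcal S$ to be all columns, \eqref{e:detE}--\eqref{e:subsets} give
\[
\varepsilon^{-b}L^{-L}\le\varepsilon^{-b/2}\,s_{b/2}^{\,b/2}\,L^{3L/2}.
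\]
Thus $s_{b/2}\ge L^{w-5r}=L^3$.

Fewer than $b/4$ rows $\m v\T$ of $\m V$ have $\|\m v\T\m U\|^2>4r$. After they are deleted, the singular value of index $b/4$ is still at least $L^3$, by interlacing. For any subspace of dimension less than $b/4$, the squared distances of the remaining rows from it therefore sum to at least $L^6$. We can thus select rows $\m v_1,\dots,\m v_k$, one at a time, so that
\begin{gather}
\operatorname{dist}\big(\m v_j,\operatorname{span}(\m v_1,\dots,\m v_{j-1})\big)\ge L^2,\qquad\|\m v_j\|\le L^{w+3/2},\label{e:separated}\\
\|\m v_j\T\m G_2\|^2\le4r .\label{e:short}
\end{gather}

\noindent\underline{Step 3: Recording their lattices.} If $\m v_j$ is row $m$ of $\m V$, put $\gamma_{j\ell}=\alpha_m\beta_\ell$ when $a_{m\ell}\ne0$, and $\gamma_{j\ell}=\infty$ otherwise. Then $\m v_j$ lies in $\Lambda_j=\prod_\ell\gamma_{j\ell}\ZZ$, where $\infty\ZZ=\{0\}$. Call the array $(\gamma_{j\ell})$ a \emph{pattern}.

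Each finite entry satisfies $E_\ell\le\gamma_{j\ell}\le L^{w+3/2}$. By~\eqref{e:detE}--\eqref{e:subsets}, $E_\ell\ge L^{-(w+3)L}$. As the entry is a power of $1+\theta$, it takes at most $L^{w+6}$ values.

Regard the finite entries as edges of a bipartite graph on the $k$ rows and $L$ columns. Because they have the product form $\alpha_m\beta_\ell$, they are determined by their values on a spanning forest, which has at most $2L$ edges. Hence the pattern belongs to a fixed list of size at most
\begin{equation}\label{e:patterns}
2^{kL}L^{2(w+6)L}.
\end{equation}

Moreover, for every $j$ and every $\rho\in[L^2,L^{w+2}]$,
\begin{align*}
\prod_\ell\Big(1+\frac{\sqrt\pi\,\rho}{\sqrt L\,\gamma_{j\ell}}\Big)
&\le3^L\prod_\ell\max\Big(1,\frac{\rho}{\sqrt LE_\ell}\Big)\\
&=3^L\,\frac{(\rho/\sqrt L)^L}{\prod_\ell E_\ell}\,\max_{\mathcal S}\prod_{\ell\in\mathcal S}\frac{\sqrt LE_\ell}{\rho}
\le3^L\,\frac{(\rho/\sqrt L)^L}{\prod_\ell E_\ell}\Big(\frac{L^2}{\varepsilon\rho}\Big)^b .
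\end{align*}
The last step uses~\eqref{e:sv} and~\eqref{e:subsets}, together with $L^2/\rho\le1\le L^2/(\varepsilon\rho)$. With~\eqref{e:detE}, this gives
\begin{equation}\label{e:count}
\prod_\ell\Big(1+\frac{\sqrt\pi\,\rho}{\sqrt L\,\gamma_{j\ell}}\Big)\le C^L\rho^{L-b}L^{(1-\eta)L/2+2b}.
\end{equation}

\noindent\underline{Step 4: The union bound.} Fix a pattern in the list that satisfies~\eqref{e:count} for all such $j$ and $\rho$. This condition does not involve $\m G$. We bound the probability, under the unconditioned law of $\m G_2$, that some $\m v_j\in\Lambda_j$, $1\le j\le k$, satisfy~\eqref{e:separated} and~\eqref{e:short}.

Fix $\m v_1,\dots,\m v_{j-1}$, and consider the candidates $\m v_j$ whose distance from their span lies in $[\rho,2\rho)$. Given $\m v_1\T\m G_2,\dots,\m v_{j-1}\T\m G_2$, the vector $\m v_j\T\m G_2$ is Gaussian with covariance at least $\rho^2\m I_{L-b}$. Multiplying its maximal density by the volume of the ball in~\eqref{e:short} bounds the conditional probability of~\eqref{e:short} by
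\begin{equation}\label{e:smallball}
\big(C/(\rho\sqrt L)\big)^{L-b}.
\end{equation}

The span has dimension less than $k$, so these candidates are covered by $(3L^w)^k$ balls of radius $3\rho$. The number of points of $\Lambda_j$ in such a ball, with center $\m t$, is at most
\[
e^{9L}\sum_{\m v\in\Lambda_j}e^{-L\|\m v-\m t\|^2/\rho^2}\le e^{9L}\prod_\ell\Big(1+\frac{\sqrt\pi\,\rho}{\sqrt L\,\gamma_{j\ell}}\Big).
\]
Here each one-dimensional sum is bounded by its largest possible term plus its integral divided by the spacing.

Multiply the number of candidates by~\eqref{e:smallball} and use~\eqref{e:count}. The powers of $\rho$ cancel. Summing over the $O(\log L)$ values $\rho=2^iL^2\le L^{w+3/2}$, the conditional probabilities of all candidates $\m v_j$ add up to at most
\[
C^LL^{-\eta L/2+5b/2}\le C^LL^{-3\eta L/8}\le L^{-\eta L/4}.
\]
Summing successively over $\m v_k,\dots,\m v_1$ bounds the probability for this pattern by $L^{-k\eta L/4}\le L^{-2(w+7)L}$. By~\eqref{e:patterns}, the total over all patterns is at most $(2^k/L^2)^L$, which tends to zero.

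Thus, with probability tending to one, \eqref{e:good} holds and no such rows exist. By Steps 1--3, the matrix $\m U$ then satisfies~\eqref{e:hard}.\hfill$\blacksquare$

\end{document}
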